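\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[colorlinks]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\title{A Short Proof of Differentiability of the Shape Function for Nonsmooth Lagrangians in Poissonian Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bakhtin and Edidin recently studied directed paths in $\R^d$ that must land on a Poissonian point at every step. They proved that the shape function is $C^1$, and identified its gradient, for a class of Lagrangians whose own gradients may jump. We give a short self-contained proof of this theorem in its full generality. The geometric and combinatorial part of the original argument is replaced by computing the mean of one partition function and applying dominated convergence. The same proof covers Lipschitz Lagrangians with dense sets of singularities.
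\end{abstract}

\noindent\textbf{Keywords:} shape function, effective Lagrangian, directed first passage percolation, Poisson process, shear invariance, annealed bound

\smallskip

\noindent\textbf{MSC 2020:} 60K37, 82B44, 60G55

\section{Introduction}
\label{sec:intro}

In models of First Passage Percolation (FPP) type, the optimal cost per unit time of traveling with average velocity $v$ typically converges to a nonrandom number $\Lambda(v)$. The function $\Lambda$ is known as the shape function or the effective Lagrangian. Its convexity comes from subadditivity, while its differentiability requires a separate argument.

For several classes of models in continuous space, such an argument was found by Bakhtin and Dow~\cite{BD1},~\cite{BD2},~\cite{BD3}. In the directed setting of~\cite{BD1}, it rests on the shear invariance of the environment, exploited earlier for quadratic actions in~\cite{BCK}. One shears a minimizer and expands its cost by Taylor's formula. This bounds $\Lambda$ from above by an almost linear function, which rules out a corner. For recent work on planar lattice models, see the preprints~\cite{OAI},~\cite{JRS}.

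The expansion needs a smooth Lagrangian. Bakhtin and Edidin~\cite{BE} removed this restriction for a model where a path $\gamma$ has to visit a Poissonian point at each intermediate time, and its action is
\begin{equation}
\label{eq:action}
A^n_\omega(\gamma)=\sum_{k=0}^{n-1}L(\Delta_k\gamma)+\sum_{k=1}^{n-1}F_\omega(k,\gamma_k),\qquad \Delta_k\gamma=\gamma_{k+1}-\gamma_k.
\end{equation}
Here $F_\omega\ge0$ gives the i.i.d.\ labels of the points. (A version with no labels, and with a power of a norm for $L$, appears in~\cite{CFNY}.) Their theorem asserts that $\Lambda\in C^1$ even when $\nabla L$ jumps on a thin set $S$, as it does for $L(v)=|v|$.

The difficulty is that Taylor's formula is useless for steps close to $S$, so one has to know that minimizers make few such steps. In~\cite{BE}, this is proved by splitting these steps into runs and comparing the path with greedy paths that move within narrow cones. The greedy paths are then controlled by Campbell's formula applied to each run, a coupling, a Dirichlet integral, and a union bound over the runs and cones. Two further lemmas convert the outcome into bounds on the Taylor remainder. We know of no other proof of the theorem.

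\medskip

Our purpose is to show that these constructions can be avoided. If Campbell's formula is applied to the whole path at once, it gives the exact identity
\[
\E\sum_{\gamma_1,\ldots,\gamma_{n}}\ \prod_{k=0}^{n-1}e^{g(\Delta_k\gamma)}=\Big(\int_{\R^d}e^{g(x)}\,\dd x\Big)^{n},
\]
where the sum runs over Poissonian points in consecutive layers. Therefore, asymptotically, the average of $g$ along any path is at most $\ln\int e^g$. We take $g=tR_\eps-L$, where $\eps R_\eps$ bounds the Taylor remainder for a shear of size $\eps$. Since $R_\eps\to0$ almost everywhere, the integral tends to $\int e^{-L}$ as $\eps\downarrow0$, however large $t$ is. So the average of $R_\eps$ along a minimizer is of order at most $1/t$, and this is all that the shear argument requires.

The idea behind this inequality is classical: it is the annealed bound from the theory of directed polymers, see~\cite{Comets}. First moment estimates for paths of bounded cost through random points are also used in~\cite{BT}, and for lattice FPP it is known that geodesics seldom see rare weights, see~\cite{Bates},~\cite{DHJLS}. Our contribution is to apply the annealed bound directly to the Taylor remainder. This replaces Lemmas~3--8 and Corollary~1 of~\cite{BE}. The shear and convexity steps that complete the proof are a condensed form of those in~\cite{BD1},~\cite{BD2},~\cite{BE}. We use no results from these papers. The only outside facts in the proof are Campbell's formula, Kingman's theorem, and basic properties of convex functions.

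\medskip

Section~\ref{sec:results} contains the assumptions and the statements. In Section~\ref{sec:examples}, which the proofs do not depend on, we exhibit some Lagrangians that our argument covers in addition to those of~\cite{BE}. Differentiability is proved in Section~\ref{sec:proof}. To keep the paper self-contained, we construct the shape function in Section~\ref{sec:shape}.

\section{The Setting And Main Results}
\label{sec:results}

Fix $d\in\N$. We write $\langle\cdot,\cdot\rangle$, $|\cdot|$, and $m$ for the inner product, the Euclidean norm, and the Lebesgue measure in $\R^d$. The open ball of radius $R$ about $0$ is $B(0,R)$, and $V_d=m(B(0,1))$. For $S\subset\R^d$, the set of points at distance less than $\eps$ from $S$ is denoted by $S_\eps$.

The environment $\omega$ consists of independent Poisson point processes $P_k\subset\R^d$, $k=0,1,2,\ldots$, of unit intensity, which we call layers, and of labels $F_\omega(k,x)\ge0$, $x\in P_k$. Given the layers, the labels are i.i.d.\ with distribution~$\nu$. The layer $P_0$ is auxiliary and is used only in Section~\ref{sec:shape}. We discard the null set on which some layer is empty or not locally finite.

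\smallskip

\textbf{Assumption (F).} The environment is as above, and $\int\varphi\,\nu(\dd\varphi)<\infty$.

\smallskip

Let $\Gamma^n_\omega$ be the set of paths $\gamma:\{0,\ldots,n\}\to\R^d$ with $\gamma_0=0$ and $\gamma_k\in P_k$ for $1\le k\le n-1$. Given a Borel function $L:\R^d\to\R$, we define the action of such a path by~\eqref{eq:action} and set
\[
A^n_\omega(x)=\inf\{A^n_\omega(\gamma):\ \gamma\in\Gamma^n_\omega,\ \gamma_n=x\}.
\]
Our Assumptions (F), (L1), (L2) are those of~\cite{BE}, and Theorems~\ref{thm:shape} and~\ref{thm:main} below are Theorems~1 and~2 of that paper.

\smallskip

\textbf{Assumption (L1).} There are constants $a,C_1,C_2,c>0$ and $b\in\R$, with $C_22^{d-1}<V_d$ and $c^dV_d>1$, such that
\begin{equation}
\label{eq:growth}
a|x|+b\le L(x)\le C_1e^{C_2|x|^d},\quad x\in\R^d,
\end{equation}
and, as $s\to\infty$,
\begin{equation}
\label{eq:rho}
\rho_c(s):=\sup\big\{L(y)-L(x):\ L(x)\le s,\ |y-x|\le c(\ln s)^{1/d}\big\}=o(s).
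\end{equation}

\begin{theorem}
\label{thm:shape}
If {\rm (F)} and {\rm (L1)} hold, then there is a nonrandom convex function $\Lambda:\R^d\to\R$ such that, for each $v\in\R^d$, almost surely $A^n_\omega(nv)/n\to\Lambda(v)$.
\end{theorem}

The next assumption describes the permitted singularities of $L$.

\smallskip

\textbf{Assumption (L2).} There are a set $S\subset\R^d$, functions $H,K:\R^d\to\R_+$, a locally bounded function $M:\R^d\to\R^d$, vectors $u_1,\ldots,u_{d+1}$ whose convex hull is a neighborhood of $0$, and constants $\alpha,\eps_0,r_0,c_0,c_1,c_2>0$, $\theta\in[0,1)$ with the following properties.
\begin{itemize}
\item For all $x\in\R^d$, $\eps\in(0,\eps_0)$, and $i=1,\ldots,d+1$,
\begin{equation}
\label{eq:taylor}
L(x+\eps u_i)\le L(x)+\eps\langle M(x),u_i\rangle+\eps^{1+\alpha}H(x)\ONE_{x\notin S_\eps}+\eps K(x)\ONE_{x\in S_\eps}.
\end{equation}
\item For all $x\in\R^d$ and $\eps\in(0,\eps_0)$,
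\begin{align}
H(x)\ONE_{x\notin S_{r_0}}&\le c_0+c_1|L(x)|,\label{eq:H-far}\\
\eps^\alpha H(x)\ONE_{x\in S_{r_0}\setminus S_\eps}&\le c_2,\label{eq:H-near}\\
K(x)&\le c_0+c_1|L(x)|^\theta.\label{eq:K}
\end{align}
\item For each $R>0$, there are $k_R,\eta_R>0$ such that, for all small $\eps>0$,
\begin{equation}
\label{eq:thin}
m\big(B(0,R)\cap S_\eps\big)\le k_R\eps^{\eta_R}.
\end{equation}
\end{itemize}

Here is the main theorem.

\begin{theorem}
\label{thm:main}
If {\rm (F)}, {\rm (L1)}, and {\rm (L2)} hold, then $\Lambda\in C^1(\R^d)$. For each $v\in\R^d$, the infima defining $A^n_\omega(nv)$, $n\in\N$, are attained at paths $\gamma^n=\gamma^n_\omega$ that can be chosen measurably in $\omega$. For any such choice, almost surely,
\begin{equation}
\label{eq:gradient}
\nabla\Lambda(v)=\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}M(\Delta_k\gamma^n).
\end{equation}
\end{theorem}

The following deterministic lemma, proved in Section~\ref{sec:remainder}, extracts everything that we need from (L2), apart from the condition on the convex hull of the $u_i$.

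\begin{lemma}
\label{lem:remainder}
Under {\rm (L1)} and {\rm (L2)}, there are Borel functions $R_\eps:\R^d\to\R_+$, defined for all small $\eps>0$, such that
\begin{itemize}
\item[\rm (R1)] $L(x+\eps u_i)\le L(x)+\eps\langle M(x),u_i\rangle+\eps R_\eps(x)$ for all $x$ and $i$;
\item[\rm (R2)] $\lim_{\eps\downarrow0}R_\eps(x)=0$ for Lebesgue almost every $x$;
\item[\rm (R3)] for each $\delta>0$, there is $C_\delta$ such that $R_\eps\le C_\delta+\delta L$ on $\R^d$ for all sufficiently small $\eps$.
\end{itemize}
\end{lemma}

\begin{remark}
\label{rem:general}
The proof will thus show that Theorem~\ref{thm:main} remains true if (L2) is replaced by (R1)--(R3), for some $M$ and some $u_1,\ldots,u_{d+1}$ whose convex hull is a neighborhood of $0$.
\end{remark}

\section{Examples}
\label{sec:examples}

The examples treated in~\cite{BE} include the Euclidean norm, the $L^1$ norm, and $|v_1|+v_2^2$. Remark~\ref{rem:general} lets us add two classes for which nothing has to be checked about the singular set.

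\subsection{Lipschitz $L$}
Suppose that (L1) holds, and that the function
\[
\ell(x)=\sup_{0<|w|\le1}\frac{|L(x+w)-L(x)|}{|w|}
\]
is locally bounded and is $o(L(x))$ as $|x|\to\infty$. Then $L$ is locally Lipschitz, hence differentiable almost everywhere by Rademacher's theorem. Let $M=\nabla L$ at the points of differentiability and $M=0$ elsewhere. Choose the $u_i$ in the unit ball, and for $\eps\le1$ put
\[
R_\eps(x)=\max_i\Big|\frac{L(x+\eps u_i)-L(x)}{\eps}-\langle M(x),u_i\rangle\Big|\le2\ell(x).
\]
Properties (R1)--(R3) hold, so the conclusions of Theorem~\ref{thm:main} follow. In particular, they hold for every globally Lipschitz $L$ with $L(x)\ge a|x|+b$, $a>0$, since the rest of (L1) is then automatic.

For instance, take $d=1$ and $L(x)=\sum_{j\ge1}2^{-j}|x-q_j|$, where $(q_j)$ enumerates the rationals in $[0,1]$. This function violates (L2). Indeed, \eqref{eq:taylor} forces $L'_+\le M\le L'_-$ outside the closure $\overline S$. Hence $\overline S$ contains all the $q_j$, which contradicts~\eqref{eq:thin}.

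\subsection{Convex $L$}
If $L$ is convex, monotonicity of difference quotients gives
\[
\ell(x)\le\max_{|w|=1}\big(L(x+w)-L(x)\big).
\]
The right-hand side is locally bounded. Under (L1), for large $|x|$ it is at most $\rho_c(L(x))=o(L(x))$. So for convex Lagrangians, (F) and (L1) alone imply $\Lambda\in C^1(\R^d)$.

\section{Proof of the Main Result}
\label{sec:proof}

\subsection{The Annealed Bound}

\begin{lemma}
\label{lem:annealed}
Let $g:\R^d\to\R$ be Borel and bounded above, and suppose that $I=\int e^{g(x)}\,\dd x<\infty$. Then, almost surely,
\[
\limsup_{n\to\infty}\ \sup_{\gamma\in\Gamma^n_\omega}\ \frac1n\sum_{k=0}^{n-1}g(\Delta_k\gamma)\le\ln I.
\]
\end{lemma}

\begin{proof}
For $n\ge2$, set $x_0=0$ and
\[
Z_n=\sum_{x_1\in P_1}\cdots\sum_{x_{n-1}\in P_{n-1}}\ \prod_{k=1}^{n-1}e^{g(x_k-x_{k-1})}.
\]
Campbell's formula (see~\cite[Chapter~2]{LP}) states that $\E\sum_{x\in P_k}f(x)=\int f(x)\,\dd x$ for Borel $f\ge0$. The layers are independent, so we can integrate them out one at a time, beginning with $P_{n-1}$, and obtain $\E Z_n=I^{n-1}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $Z_n\le n^2I^{n-1}$ for all large $n$. The first $n-1$ steps of any $\gamma\in\Gamma^n_\omega$ produce one of the terms of $Z_n$. Hence, for these $n$,
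\[
\sum_{k=0}^{n-1}g(\Delta_k\gamma)\le\ln Z_n+\sup g\le(n-1)\ln I+2\ln n+\sup g.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:remainder}}
\label{sec:remainder}

For $\eps<\min\{1,\eps_0^2\}$, we have $\eps<\sqrt\eps<\eps_0$, and we define
\[
R_\eps=\eps^\alpha(c_0+c_1|L|)+c_2\eps^{\alpha/2}+\big(c_2+c_0+c_1|L|^\theta\big)\ONE_{S_{\sqrt\eps}}.
\]
Let $x\notin S_\eps$. If $x\notin S_{r_0}$, then $\eps^\alpha H(x)$ is bounded by the first term, due to~\eqref{eq:H-far}. If $x\in S_{r_0}\setminus S_{\sqrt\eps}$, it is bounded by the second term, due to~\eqref{eq:H-near} with $\sqrt\eps$ in place of $\eps$. In the remaining case, it is bounded by the third term, due to~\eqref{eq:H-near}. For $x\in S_\eps$, the third term bounds $K(x)$ by~\eqref{eq:K}. Thus~\eqref{eq:taylor} implies (R1).

The closure of $S$ lies in every $S_\eps$, so it is a null set by~\eqref{eq:thin}. Outside this closure $R_\eps\to0$, which gives (R2). Finally, (R3) holds because $\eps^\alpha\to0$, $\theta<1$, and $|L|\le L+2|b|$.\qed

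\subsection{Proof of Theorem~\ref{thm:main}}

Fix $v\in\R^d$. By~\eqref{eq:growth}, paths in $\Gamma^n_\omega$ with action below a given level stay in a bounded set, so only finitely many of them end at $nv$. Hence minimizers exist. To select one measurably, number the points of each layer by increasing norm, breaking ties lexicographically. The paths ending at $nv$ are then indexed by a subset of $\N^{n-1}$, and we take the first minimizer in a fixed enumeration of $\N^{n-1}$.

Now let $(\gamma^n)$ be any sequence of minimizers, and put
\[
\xi_n=\frac1n\sum_{k=0}^{n-1}M(\Delta_k\gamma^n),\qquad r_n(\eps)=\frac1n\sum_{k=0}^{n-1}R_\eps(\Delta_k\gamma^n).
\]
Below, $t$ and $1/\eps$ are positive integers. We will therefore use only countably many almost sure statements, and we fix an $\omega$ for which all of them hold.

\medskip

\textbf{The remainder.} Given $t$, apply (R3) with $\delta=1/(2t)$. For all small $\eps$,
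\[
tR_\eps(x)-L(x)\le tC_\delta-\tfrac12L(x)\le tC_\delta-\tfrac12(a|x|+b),\quad x\in\R^d.
\]
So Lemma~\ref{lem:annealed} applies to $g=tR_\eps-L$. Since the labels are nonnegative, we have $\sum_kL(\Delta_k\gamma^n)\le A^n_\omega(nv)$, and the lemma together with Theorem~\ref{thm:shape} gives
\[
t\limsup_{n\to\infty}r_n(\eps)\le\Lambda(v)+\ln\int e^{tR_\eps(x)-L(x)}\,\dd x.
\]
By (R2) and dominated convergence, as $\eps\downarrow0$ the right-hand side tends to $\Lambda(v)+\ln\int e^{-L}$. This number is finite and does not depend on $t$. Dividing by $t$ and letting $t\to\infty$, we get
\begin{equation}
\label{eq:negligible}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}r_n(\eps)=0.
\end{equation}

\textbf{The shear.} For $w\in\R^d$, let $\Xi_w\omega$ be the environment obtained by translating each layer $P_k$, with its labels, by $kw$. The layers are independent and stationary, so $\Xi_w\omega$ has the same distribution as $\omega$. The path $(\gamma^n_k+kw)_{k=0}^n$ belongs to $\Gamma^n_{\Xi_w\omega}$, ends at $n(v+w)$, and collects the same labels as $\gamma^n$. Its steps are $\Delta_k\gamma^n+w$. For $w=\eps u_i$, property (R1) therefore yields
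\[
\frac1nA^n_{\Xi_w\omega}\big(n(v+w)\big)-\frac1nA^n_\omega(nv)\le\eps\langle\xi_n,u_i\rangle+\eps r_n(\eps).
\]
Let $p$ be any subgradient of $\Lambda$ at $v$. By Theorem~\ref{thm:shape}, the left-hand side converges to $\Lambda(v+\eps u_i)-\Lambda(v)\ge\eps\langle p,u_i\rangle$. We divide by $\eps$, let $n\to\infty$ and then $\eps\downarrow0$, and use~\eqref{eq:negligible} to obtain
\begin{equation}
\label{eq:one-sided}
\limsup_{n\to\infty}\,\langle p-\xi_n,u_i\rangle\le0,\quad i=1,\ldots,d+1.
\end{equation}

\textbf{Conclusion.} The convex hull of the $u_i$ contains a ball $B(0,\kappa)$, $\kappa>0$, so $\kappa|y|\le\max_i\langle y,u_i\rangle$ for all $y\in\R^d$. Hence~\eqref{eq:one-sided} implies $\xi_n\to p$. Since $\xi_n$ does not depend on $p$, the function $\Lambda$ has at most one subgradient at $v$.

A finite convex function on $\R^d$ has a subgradient at every point. Where the subgradient is unique, the function is differentiable with this gradient, and if this happens everywhere, the gradient is continuous~\cite[Theorems 23.4, 25.1, 25.5]{Rock}. As $v$ was arbitrary, $\Lambda\in C^1(\R^d)$, and $\xi_n\to p=\nabla\Lambda(v)$ is~\eqref{eq:gradient}.\qed

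\section{Proof of Theorem~\ref{thm:shape}}
\label{sec:shape}

We follow~\cite[Section~6]{BE}, where subadditivity is restored by moving the endpoints of paths to the nearest Poissonian points. Adding $|b|$ to $L$ preserves (L1) and adds $|b|n$ to $A^n_\omega$, so we may assume that $L\ge0$.

Let $z(k,x)$ be the point of $P_k$ nearest to $x$, with ties broken lexicographically. For $k<l$, define
\[
T(k,x;l,y)=\inf\sum_{j=k}^{l-1}\big(L(\Delta_j\gamma)+F_\omega(j,\gamma_j)\big),
\]
where the infimum is over all $\gamma_j\in P_j$, $k\le j\le l$, with $\gamma_k=z(k,x)$ and $\gamma_l=z(l,y)$. The distribution of $T(k,x;l,y)$ depends only on $(l-k,y-x)$, and concatenation of paths gives
\begin{equation}
\label{eq:triangle}
T(k,x;l,y)\le T(k,x;j,w)+T(j,w;l,y),\quad k<j<l.
\end{equation}

Fix $v$ and set $X_{k,l}=T(k,kv;l,lv)$, $z_k=z(k,kv)$, $\zeta_k=z_k-kv$. Each label $F_\omega(k,z_k)$ has distribution $\nu$, and the $\zeta_k$ are i.i.d.\ with
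\begin{equation}
\label{eq:tail}
\Pp\{|\zeta_k|>s\}=e^{-V_ds^d},\quad s>0.
\end{equation}
Choose $C_3>C_2$ with $C_32^{d-1}<V_d$. By~\eqref{eq:growth}, $L(v+y)\le C(v)e^{C_3|y|^d}$ for all $y$, where $C(\cdot)$ is locally bounded. Thus $L(v+\zeta_1-\zeta_0)$ and $L(v-\zeta_0)$ are both at most
\[
C(v)\exp\big(C_32^{d-1}(|\zeta_0|^d+|\zeta_1|^d)\big),
\]
which is integrable by~\eqref{eq:tail}. In particular, by (F), $\E X_{0,1}$ is a locally bounded function of $v$.

Kingman's theorem~\cite{Kingman} states the following. Suppose that nonnegative random variables $X_{k,l}$ satisfy $\E X_{0,1}<\infty$, $X_{k,l}\le X_{k,j}+X_{j,l}$ for $k<j<l$, and $X_{k+1,l+1}=X_{k,l}\circ\Theta$ for an ergodic measure preserving map $\Theta$. Then $\lim_n\E X_{0,n}/n$ exists, and $X_{0,n}/n$ converges to it almost surely. We apply this to the shift $\Theta$ of the i.i.d.\ sequence of labeled layers $(P_k-kv)_{k\ge0}$, and denote the limit by $\Lambda(v)$.

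Since $0\le\Lambda(v)\le\E X_{0,1}$, the function $\Lambda$ is locally bounded. By~\eqref{eq:triangle},
\[
\E T(0,0;2n,nv+nw)\le\E T(0,0;n,nv)+\E T(0,0;n,nw),
\]
so $2\Lambda(\frac{v+w}2)\le\Lambda(v)+\Lambda(w)$. A locally bounded midpoint convex function is convex~\cite{Jensen}. It remains to compare $A^n_\omega(nv)$ with $X_{0,n}$.

For $n\ge3$, paths passing through $z_1$ and $z_{n-1}$ give
\[
A^n_\omega(nv)\le L(z_1)+X_{1,n-1}+F_\omega(n-1,z_{n-1})+L(v-\zeta_{n-1}).
\]
The last two terms are integrable and their distributions do not depend on $n$, so they are almost surely $o(n)$ by the Borel--Cantelli lemma. Since $X_{1,n-1}=X_{0,n-2}\circ\Theta$, we get $\limsup_nA^n_\omega(nv)/n\le\Lambda(v)$ almost surely.

Put $s_n=(\Lambda(v)+1)n\ge n$. Almost surely, for all large $n$, we have $A^n_\omega(nv)<s_n$ and $|\zeta_0|,|\zeta_n|\le c(\ln s_n)^{1/d}$. The bound on $\zeta_n$ follows from~\eqref{eq:tail} and the Borel--Cantelli lemma, because $\sum_nn^{-c^dV_d}<\infty$. For such $n$, take any $\gamma\in\Gamma^n_\omega$ that ends at $nv$ and has action at most $s_n$. All its steps satisfy $L(\Delta_k\gamma)\le s_n$. Moving its endpoints to $z_0$ and $z_n$ therefore raises the costs of the first and last steps by at most $\rho_c(s_n)$ each. Taking the infimum over $\gamma$, we obtain
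\[
X_{0,n}\le A^n_\omega(nv)+F_\omega(0,z_0)+2\rho_c(s_n).
\]
By~\eqref{eq:rho}, $\rho_c(s_n)=o(n)$. Hence $\liminf_nA^n_\omega(nv)/n\ge\Lambda(v)$ almost surely.\qed

\end{document}
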